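\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Subset sums, holes and Ramsey completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conlon, Fox and Pham solved two problems of Burr and Erd\H{o}s by showing that the sparsest $r$-Ramsey complete sequences have on the order of $r\log^2 n$ terms up to $n$. We give a short, self-contained proof of both bounds in their theorem. The main new point is that one can count the integers which are \emph{not} subset sums of a suitable random set directly, and that there are so few of them that the pigeonhole principle finishes the proof. No theorem on sumsets or on the distribution of primes is needed.
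\end{abstract}

\section{Introduction}

For a set or sequence $A$ of positive integers, let $\Sigma(A)$ denote the set of all sums of finitely many terms of $A$, where each term is used at most once and the empty sum is $0$. The powers of two show that $\Sigma(A)$ can contain every positive integer even though $A$ has only $O(\log n)$ terms up to $n$. This paper is about how many more terms are needed if an adversary first colors $A$ and only monochromatic sums are allowed.

\subsection{Ramsey completeness}

A sequence $A$ is \emph{$r$-Ramsey complete} if, for every partition of $A$ into color classes $A_1,\dots,A_r$, the union $\Sigma(A_1)\cup\dots\cup\Sigma(A_r)$ contains all sufficiently large integers. The notion is due to Burr and Erd\H{o}s~\cite{BE}, who proved for two colors that $O(\log^3 n)$ terms up to $n$ are enough, while $c\log^2 n$ terms are not if $c>0$ is small. Erd\H{o}s~\cite{Er95} offered prizes for narrowing this gap and for progress with three or more colors. Conlon, Fox and Pham settled both questions with the following theorem, the first main result of~\cite{CFP}.

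\begin{thm}[Conlon--Fox--Pham {\cite[Theorem 1.1]{CFP}}]\label{thm:main}
There are absolute constants $C,c>0$ for which the following statements hold for every integer $r\ge2$.
\begin{enumerate}
\item Some $r$-Ramsey complete sequence $A$ satisfies $|A\cap[n]|\le Cr\log^2 n$ for all $n$.
\item If $|A\cap[n]|\le cr\log^2 n$ for all sufficiently large $n$, then $A$ is not $r$-Ramsey complete.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof of this theorem, with $C=100$ and $c=1/100$. The sequence in (i) has distinct terms, while (ii) also holds for sequences with repeated terms, counted with multiplicity. We do not treat the other results of~\cite{CFP}.

\subsection{Comparison with the original proof}

The only earlier proof we know of is that in~\cite{CFP}. For the upper bound, it chooses $O(r\log x)$ random integers with no small prime factor from each dyadic interval $[x,2x)$ and finds a long interval of subset sums in any large color class in four steps:
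\begin{enumerate}
\item The subset sums of a small part of the class fill a positive proportion of $\Z_m$ for every relevant modulus $m$. This uses a Cauchy--Davenport theorem for abelian groups~\cite{COS}.
\item A second part is used to lift this to a set of subset sums of density $1/16$ in an interval.
\item The sum of forty such sets contains a long interval, by a theorem of Lev~\cite{Lev}.
\item The unused elements lengthen this interval, by a lemma of Graham~\cite{G}.
\end{enumerate}

We keep the random construction of Conlon, Fox and Pham, along with their method of exposing the elements in turn and taking a union bound over the bad steps. However, we replace the four steps above by a single growth process in $\Z$. We show that, once there are enough subset sums, a typical new element $s$ creates at least $(1-\epsilon)s$ further sums. Since $s$ lengthens the range of the sums by exactly $s$, very few integers in that range are missed. Two sets of this kind then give the whole of the required interval by the pigeonhole principle.

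For the lower bound, the coloring strategy and the exponential moment estimate are those of~\cite[Section 3.3]{CFP}. There, the small and the large terms are controlled by separate averaging arguments, one by partial summation and the other by bounding a product over all scales. We observe that a single weight function controls both.

\subsection*{Organization of the paper}

In Section~\ref{sec:overview}, we prove a lemma about translates, state our key lemma and deduce the upper bound from it. Section~\ref{sec:proofs} contains the proofs of the key lemma and of the lower bound.

\subsection*{Notation}

Intervals are sets of integers, $[n]$ stands for $[1,n]$ and $\log$ is the natural logarithm. We write $\sigma(T)$ for the sum of the elements of a finite set $T$.

\section{Overview of the proof}\label{sec:overview}

\subsection{A lemma about translates}

For a finite set $E\subset\Z$ and an integer $z$, let
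\[
\lambda_E(z)=|(E+z)\setminus E|=\tfrac12\,|(E+z)\,\triangle\,E|.
\]
This function goes back to Erd\H{o}s and Heilbronn~\cite{EH} and Olson~\cite{O}. The size of the symmetric difference is a translation-invariant metric, so
\begin{equation}\label{eq:subadd}
\lambda_E(-z)=\lambda_E(z)\qquad\text{and}\qquad\lambda_E(y+z)\le\lambda_E(y)+\lambda_E(z).
\end{equation}

The following dichotomy drives the proof. It combines the classical bound for the diameter of a graph of large minimum degree (see~\cite{M}), the observation behind~\cite[Lemma 2.5]{CFP} and an averaging over translates similar to one used by Bollob\'as, Leader and Tiba~\cite{BLT}. We prove everything that we use.

\begin{lem}\label{lem:translates}
Let $K,w,m\ge2$ be integers such that $m$ has no prime factor at most $w$. Let $B$ be a set of integers which meets more than $m/w$ residue classes modulo $m$. Then, for every finite non-empty $E\subset\Z$, either $\lambda_E(m)\ge(1-1/K)m$ or $\lambda_E(s)\ge|E|/(3Kw)$ for some $s\in B$.
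\end{lem}

\begin{proof}
Form a graph on $\Z_m$ by joining two residues if they differ by an element of $B$ modulo $m$. Every proper subgroup of $\Z_m$ has fewer than $m/w$ elements, so $B$ generates $\Z_m$ and the graph is connected. Taking every third vertex of a shortest path with $d$ edges gives more than $d/3$ vertices whose closed neighborhoods are disjoint. Each of these neighborhoods has more than $m/w$ elements, so $d<3w$. Hence every residue class modulo $m$ contains an integer of the form
\begin{equation}\label{eq:short}
z=\pm b_1\pm\dots\pm b_d\qquad\text{with }b_1,\dots,b_d\in B\text{ and }d<3w.
\end{equation}

Suppose that $\lambda_E(m)<(1-1/K)m$. Every residue class which meets $E$ contains an element of $(E+m)\setminus E$, obtained by adding $m$ to the largest element of $E$ in that class. Thus more than $m/K$ classes are disjoint from $E$. A uniformly random shift modulo $m$ moves any given element of $E$ into one of these classes with probability greater than $1/K$, so some shift does this for more than $|E|/K$ elements of $E$. Representing that shift by an integer $z$ as in~\eqref{eq:short} and applying~\eqref{eq:subadd}, we get
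\[
|E|/K<\lambda_E(z)\le\lambda_E(b_1)+\dots+\lambda_E(b_d).
\]
One of the terms on the right is therefore at least $|E|/(3Kw)$.
\end{proof}

\subsection{Outline of the proof of the upper bound}

A \emph{hole} of a finite set $T$ of positive integers is an element of $[0,\sigma(T)]\setminus\Sigma(T)$. Our key lemma provides a set all of whose subsets have few holes. What matters is that the bound does not depend on $K$.

\begin{lem}\label{lem:holes}
Let $K\ge2$ be an integer, let $j$ be an integer which is sufficiently large in terms of $K$ and let $x=2^j$. Then there is a set $S$ of $Kj$ integers in $[x,2x)$ such that every subset of $S$ has at most $8jx$ holes.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) assuming Lemma~\ref{lem:holes}]
Take $K=80r$ and choose $j_0\ge5$ such that the lemma gives a set $S_j\subset[2^j,2^{j+1})$ for every $j\ge j_0$. Let $A$ be the union of these sets. If $n<2^{j_0}$, then $A\cap[n]$ is empty. Otherwise, $L=\log_2n$ is at least $5$ and
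\[
|A\cap[n]|\le40rL(L+1)\le48rL^2\le100r\log^2n.
\]

Now color $A$ with $r$ colors, fix $j\ge j_0$ and put $x=2^j$. Some color class contains two disjoint subsets $U$ and $V$ of $S_j$, each of size $40j$. Let $n\in[16jx,40jx]$, so that $n\le\sigma(U)$ and $n\le\sigma(V)$. Among the more than $16jx$ integers $t\in[0,n]$, at most $8jx$ have $t\notin\Sigma(U)$ and at most $8jx$ have $n-t\notin\Sigma(V)$. Any remaining $t$ shows that $n\in\Sigma(U\cup V)$. Thus every integer in $[16j2^j,40j2^j]$ is a monochromatic sum. Since $32(j+1)\le40j$, consecutive intervals of this form overlap, so together they contain all sufficiently large integers.
\end{proof}

To see why Lemma~\ref{lem:holes} should hold, suppose that we add a new element $s$ to a set $T$ with $\Sigma(T)=E$. The set of subset sums becomes $E\cup(E+s)$, which has $|E|+\lambda_E(s)$ elements, while $\sigma(T)$ increases by $s$. Therefore,
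\begin{equation}\label{eq:holes}
\text{the number of holes changes by exactly }s-\lambda_E(s).
\end{equation}
For a typical $s$, double counting shows that $|E|$ grows by a factor of $3/2$ as long as it is small compared to $x$. After that, Lemma~\ref{lem:translates} shows that either $|E|$ still grows by a fixed factor or $s$ creates at most $s/K$ holes. There is only room for $O(j)$ steps of geometric growth, so nearly all later steps create very few holes.

\section{Ramsey completeness}\label{sec:proofs}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}

By the previous section, we only have to prove the key lemma.

\begin{proof}[Proof of Lemma~\ref{lem:holes}]
For an integer $w\ge2$, let $\tau=\prod_{p\le w}(1-1/p)$, where $p$ runs over primes. Since $\prod_{k=2}^w(1-1/k)=1/w$, we have
\[
w\tau=\prod_{\substack{k\le w\\ k\text{ composite}}}\Big(1-\frac1k\Big)^{-1}\ge\sum_{\substack{4\le k\le w\\ k\text{ even}}}\frac1k,
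\]
which tends to infinity with $w$. Fix $w$, depending only on $K$, such that $w\tau>2\cdot4^K$. From now on, asymptotic notation refers to $j\to\infty$ with $K$ and $w$ fixed.

Let $X$ consist of the integers in $[x,2x)$ with no prime factor at most $w$. This condition is periodic, so $|X|=(\tau+o(1))x$ and hence $2x/w\le4^{-K}|X|$ for large $j$. Given a finite non-empty set $E\subset\Z$, we call $s\in X$ \emph{bad for $E$} if it satisfies none of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $\lambda_E(s)\ge|E|/2$;
\item $|E|>x/w$ and $\lambda_E(s)\ge|E|/(3Kw)$;
\item $\lambda_E(s)\ge(1-1/K)s$.
\end{enumerate}
Put $N=Kj$. We will use two claims.

\medskip
\noindent\textbf{Claim 1.} For every $E$, at most $2x/w$ elements of $X$ are bad for $E$.

\medskip
\noindent\textbf{Claim 2.} Suppose that a subset of $X$ of size at most $N$ is built from the empty set one element at a time. Then there are at most $2j$ steps at which the new element $s$ and the set $E$ of subset sums of the earlier elements satisfy (a) or (b).

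\medskip
Choose $s_1,\dots,s_N\in X$ independently and uniformly at random. For $i\in I\subseteq[N]$, say that $i$ is \emph{bad in $I$} if $s_i$ is bad for $\Sigma((s_t)_{t\in I,\,t<i})$. By Claim~1, this has probability at most $4^{-K}$ conditional on any values of $s_1,\dots,s_{i-1}$. So, for fixed $J\subseteq I$ with $|J|=j$, the probability that every element of $J$ is bad in $I$ is at most $4^{-Kj}=4^{-N}$. There are at most $3^N$ such pairs $(I,J)$, and the probability that two of the $s_i$ coincide is at most $N^2/|X|$. As $(3/4)^N+N^2/|X|=o(1)$, we can fix distinct $s_1,\dots,s_N$ such that every $I\subseteq[N]$ has fewer than $j$ bad indices. Let $S=\{s_1,\dots,s_N\}$.

Build any given subset of $S$ in order of increasing index, starting from the empty set, which has no holes. By Claim~2 and the choice of $S$, condition (c) holds at all but at most $3j$ steps. By~\eqref{eq:holes}, each exceptional step increases the number of holes by at most $2x$ and each other step increases it by at most $2x/K$. The final number of holes is therefore at most
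\[
3j\cdot2x+Kj\cdot\frac{2x}{K}=8jx.\qedhere
\]
\end{proof}

We now prove the two claims.

\begin{proof}[Proof of Claim 1]
Let $B$ be the set of bad elements. Each $s\in B$ fails (a), so $|E\cap(E+s)|>|E|/2$. Since $\sum_{s\in\Z}|E\cap(E+s)|=|E|^2$, we get $|B|\le2|E|$, which proves the claim if $|E|\le x/w$.

Suppose then that $|E|>x/w$ and $|B|>2x/w$, and pick any $m\in B$. The elements of $B$ lie in $[x,2x)$, so they are distinct modulo $m$, and there are more than $m/w$ of them. By Lemma~\ref{lem:translates}, either $m$ satisfies (c) or some $s\in B$ satisfies (b). Both contradict the definition of $B$.
\end{proof}

\begin{proof}[Proof of Claim 2]
The number of subset sums starts at $1$, never decreases and never exceeds $2Nx$. A step satisfying (a) multiplies it by at least $3/2$. A step satisfying (b) multiplies it by at least $1+1/(3Kw)$ and can only occur once it exceeds $x/w$. Hence the number of steps of these two types is at most
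\[
\frac{\log(2Nx)}{\log(3/2)}+\frac{\log(2Nw)}{\log(1+1/(3Kw))}=\frac{\log2}{\log(3/2)}\,j+O(\log j),
\]
which is less than $2j$ for large $j$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}

As in~\cite{CFP}, we use half of the colors below a threshold $x$ and the other half above it. The first half will only produce sums which are too small, while the second half will produce too few sums. The weight $\min(a/x,x/a)$ measures how much a term $a$ contributes in either case.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that $|A\cap[n]|\le\frac{r}{100}\log^2n$ for all large $n$ and let $q=\lfloor r/2\rfloor\ge r/3$. For a positive integer $j$, define
\[
\omega_j(a)=\min(a/e^j,e^j/a)\qquad\text{and}\qquad W_j=\sum_{a\in A,\ a\le je^j}\omega_j(a).
\]
For each $a$, we have $\sum_j\omega_j(a)\le2\sum_{i\ge0}e^{-i}<4$. Therefore, as $M\to\infty$,
\[
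\sum_{j\le M}W_j\le4\,|A\cap[Me^M]|\le\Big(\frac3{25}+o(1)\Big)qM^2.
\]
Since $\sum_{j\le M}qj/3\ge qM^2/6$ and $3/25<1/6$, there are infinitely many $j$ with $W_j\le qj/3$.

We color $A$ in stages, using $q$ shades of red and $q$ shades of blue. Let $F$ be the finite collection of terms colored before the current stage. Choose $j$ with $W_j\le qj/3$ which exceeds all earlier choices and is sufficiently large in terms of $F$ and $q$, and put $x=e^j$. Go through the uncolored terms $a\le jx$ one at a time. Give $a$ a shade of red if $a\le x$ and a shade of blue otherwise, always choosing, among the $q$ permitted shades, one which has received the least total $\omega_j$-weight during this stage. A shade has weight at most $W_j/q$ whenever it is chosen and each term has weight at most $1$, so each shade receives total weight at most $j/3+1$.

We claim that some integer in $[2jx/5,jx/2]$ is not a monochromatic sum. Terms colored at later stages exceed $jx$, so they may be ignored. A new red term satisfies $a=x\,\omega_j(a)$, so all the terms of any one red shade add up to at most
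\[
\sigma(F)+(j/3+1)x<2jx/5.
\]
Now let $B$ be the collection of new terms of one blue shade. For $a\in B$, we have $e^{-a/x}\le x/a=\omega_j(a)$. Hence the number of $D\subseteq B$ with $\sigma(D)\le jx/2$ is at most
\[
\sum_{D\subseteq B}e^{j/2-\sigma(D)/x}=e^{j/2}\prod_{a\in B}\big(1+e^{-a/x}\big)\le\exp\Big(\frac j2+\sum_{a\in B}\omega_j(a)\Big)\le e\,x^{5/6}.
\]
Allowing for the choice of shade and for the terms of $F$, at most $q2^{|F|}e\,x^{5/6}$ integers up to $jx/2$ are sums of terms of one blue shade. For large $j$, this is less than the number of integers in $[2jx/5,jx/2]$, which proves the claim.

Since $j$ tends to infinity from stage to stage, every term of $A$ eventually receives one of the $2q\le r$ colors, and infinitely many positive integers are not monochromatic sums. Thus $A$ is not $r$-Ramsey complete.
\end{proof}

\end{document}
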